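# The Chaplygin sphere in dimension n ≥ 4: non-integrability and non-Hamiltonizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedorov and Kozlov conjectured in 1995 that a balanced ball rolling without slipping on a hyperplane of $\mathbb R^n$ is integrable, as Chaplygin had proved for $n=3$. We disprove the conjecture for every $n\ge4$. Even after a change of time, the system is meromorphically integrable only if its mass tensor is scalar, and it is Hamiltonian for a smooth Poisson bracket only in that case. After reduction by the symmetries of the mass tensor, exactly one further case becomes integrable: the axisymmetric ball, which we solve in every dimension.

## 1. Introduction

Do the first integrals produced by symmetry make a nonholonomic system integrable, or Hamiltonian after reduction? Balseiro and Sansonetto [BS] show that they do for a class of systems with one-dimensional shape space. For related results see [GM, BY, BMT].

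The basic test case beyond that class is the Chaplygin sphere in $\mathbb R^n$. It has the maximal number of horizontal gauge momenta, it conserves its whole angular momentum about the contact point, and it has an invariant measure. Its equations [FK] define a vector field $X$ on $P=\mathfrak{so}(n)\times S^{n-1}$:
$$
\dot M=[M,\Omega],\qquad \dot\gamma=-\Omega\gamma,\qquad M=A\Omega+\Omega A,\qquad A=J+b\,\gamma\gamma^T. \tag{1}
$$
Here $J=\operatorname{diag}(J_1,\dots,J_n)>0$ is the mass tensor, and $b>0$ is the mass times the squared radius. The energy is $H=\frac12\langle M,\Omega\rangle$, where $\langle M,\Omega\rangle=-\frac12\operatorname{tr}M\Omega$. The group $G_J=\{h\in O(n):hJ=Jh\}$ preserves $X$. The ball is *axisymmetric* if $J$ has an eigenvalue of multiplicity exactly $n-1$.

### Previous results

For $n=3$ the system is integrable (Chaplygin [C]) and Hamiltonian after a time change (Borisov and Mamaev [BM]). Fedorov and Kozlov [FK] conjectured integrability for all $n$; see [GN, §1]. For $n\ge4$ the best results known to me are the following.

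- For scalar $J$ the system is trivially integrable. It is Hamiltonian on each reduced momentum level (Hochgerner and García-Naranjo [HG]).
- At zero vertical momentum it is integrable and conformally Hamiltonian for a special family of inertia operators (Jovanović [J]). Among non-scalar mass tensors, this covers the axisymmetric ones.
- The axisymmetric ball is quasi-periodic when its momentum is vertical. For $n=4$ its reduction by $SO(3)$ is integrable by the Euler–Jacobi theorem (García-Naranjo [GN]).

The general Hamiltonization problem is stated as open in [HG, J, Ho].

### New results

We use Bogoyavlenskij's notion of integrability [B], weakened to allow meromorphic data, time changes and reduction. Meromorphic means locally a quotient of real-analytic objects.

**Definition.** Let a group $G$ preserve $X$, with generic orbits of codimension $d$. The field $X$ is *integrable modulo $G$* if there are $G$-invariant meromorphic vector fields $X_1,\dots,X_r$ and functions $F_1,\dots,F_{d-r}$ such that:

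- $X_1=NX$ for a meromorphic function $N$;
- $X_iF_j=0$, and the brackets $[X_i,X_j]$ are tangent to the orbits;
- generically, the $dF_j$ are independent and the $X_i$ are independent modulo the orbits.

When $G$ is trivial we say *integrable*.

This includes Liouville and noncommutative integrability after a time change. It also includes Euler–Jacobi integrability: on level surfaces with invariant area form $\omega$, take the frame dual to $(ds,\iota_X\omega)$, where $Xs\not\equiv0$.

**Theorem A.** *Let $n\ge4$ and $b>0$.*

1. *$X$ is integrable if and only if $J$ is scalar.*
2. *For non-scalar $J$, the field $X$ is integrable modulo $G_J$ if and only if the ball is axisymmetric.*

*In each negative case, integrability fails in every neighbourhood of every point of a circle of real equilibria.*

For $\mu\in\mathfrak{so}(n-1)$, let $P^\mu\subset P$ be the set where the compression of $M$ to $\gamma^\perp$ is orthogonally conjugate to $\mu$. These are the reduced momentum levels of [HG, J].

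**Theorem B.** *Let $n\ge4$ and $b>0$.*

1. *There exist a $C^\infty$ Poisson bracket on $P$ and a nowhere zero $N\in C^\infty(P)$ with $NX=\{\cdot,H\}$ if and only if $J$ is scalar.*
2. *Let $J$ be non-scalar, and let $\mu\neq0$ be singular, as every $\mu$ is when $n$ is even. Then no symplectic bracket on $P^\mu$ satisfies $NX=\{\cdot,H\}$ with $N$ smooth and nowhere zero.*

In particular, no gauge transformation and conformal factor Hamiltonize a non-scalar ball in the sense of [BS, BY].

**Theorem C.** *Let $n=4$, $b>0$, and let the $J_i$ be distinct. Every meromorphic first integral of $X$ is functionally dependent on $H$, $|M|^2$, $\operatorname{Pf}M$ and $|M\gamma|^2$.*

Theorems A and C say nothing about integrals that are only $C^\infty$.

All three obstructions come from a motion that does not exist for $n=3$: the ball spins in one plane while rolling slowly in an orthogonal plane. The frequencies of small oscillations then vary along the slow motion. Hamiltonizability would force their ratios to be constant. Integrability would force certain adiabatic series to converge, and we show that they diverge.

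## 2. A circle of equilibria

Write $E_{ij}=e_ie_j^T-e_je_i^T$. Since $\dot A=b[\gamma\gamma^T,\Omega]$, the first equation in (1) is equivalent to
$$
A\dot\Omega+\dot\Omega A=[J,\Omega^2]. \tag{2}
$$
For $l\le n$, the submanifold $P_l=\mathfrak{so}(l)\times S^{l-1}$ is invariant. On $P_4$ put
$$
\epsilon=\Omega_{12},\quad w=\Omega_{34},\quad x=(\Omega_{13},\Omega_{23})^T,\quad y=(\Omega_{14},\Omega_{24})^T .
$$
On $\mathcal S=\{x=y=0\}\subset P_4$ the matrix $\Omega^2$ is diagonal. So $\Omega$ is constant there, while $\gamma_1+i\gamma_2$ and $\gamma_3+i\gamma_4$ rotate with angular velocities $\epsilon$ and $w$.

With $g=(\cos\theta,\sin\theta)^T$, the surface
$$
\Sigma=\{\Omega=\epsilon E_{12}+E_{34},\ \gamma=(g,0)\}
$$
is therefore invariant, and $X|_\Sigma=\epsilon\,\partial_\theta$. Its points $p_\theta$ with $\epsilon=0$ form a circle of equilibria.

Put $J'=\operatorname{diag}(J_1,J_2)$, $E=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, and
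$$
C_k=(J'+J_k+b\,gg^T)^{-1}(J'-J_k),\qquad k=3,4 .
$$
At every point of $P_4$ with $\gamma=(g,0)$, equation (2) gives exactly
$$
\dot x=C_3(\epsilon Ex-wy),\qquad \dot y=C_4(\epsilon Ey+wx). \tag{3}
$$
Since $\dot x$ and $\dot y$ vanish on $\mathcal S$, the system (3) with $w=1$ is also the $(x,y)$-part of the linearization along $\Sigma$. Let $B(\theta,\epsilon)$ be its matrix. At $\epsilon=0$,
$$
B_0=\begin{pmatrix}0&-C_3\\C_4&0\end{pmatrix},\qquad B_0^2=-\operatorname{diag}(C_3C_4,\,C_4C_3).
$$
Thus the linearization of $X|_{P_4}$ at $p_\theta$ has eigenvalues
$$
0,\ 0,\ 0,\ \pm i,\ \pm\nu_1(\theta),\ \pm\nu_2(\theta), \tag{4}
$$
where $-\nu_1^2$ and $-\nu_2^2$ are the eigenvalues of $T=C_3C_4$.

**Lemma 1.** *Suppose $J_1\ne J_2$. Put $u=\cos^2\theta$, $v=b(J_2-J_1)u$, $\sigma=J_3+J_4$, and*
$$
D_k=v+d_k,\qquad d_k=(J_1+J_k)(J_2+J_k+b),\qquad \varpi=\prod_{j=1,2}\ \prod_{k=3,4}(J_j-J_k).
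$$
*Then $D_k=\det(J'+J_k+b\,gg^T)$, $\det T=\varpi/(D_3D_4)$ and $\operatorname{tr}T=\tau/(D_3D_4)$, where*
$$
\tau=D_3D_4-2\sigma(\sigma+b)\,v+\mathrm{const}. \tag{5}
$$
*In particular, $\operatorname{tr}T$ is not constant.*

*Proof.* The determinants are immediate. Write $s_{jk}=J_j+J_k$ and $n_{jk}=J_j-J_k$. Inverting the $2\times2$ matrices gives
$$
\begin{aligned}
\tau={}&(s_{23}+b-bu)(s_{24}+b-bu)\,n_{13}n_{14}+(s_{13}+bu)(s_{14}+bu)\,n_{23}n_{24}\\
&+b^2u(1-u)(n_{13}n_{24}+n_{23}n_{14}).
\end{aligned}
$$
As a polynomial in $v$ this is a monic quadratic, with linear coefficient
$$
\sigma(J_1+J_2-\sigma)+2(J_1J_2-J_3J_4)+b(2J_1-\sigma).
$$
Subtracting $d_3+d_4=2J_1(J_2+b)+\sigma(J_1+J_2+b)+\sigma^2-2J_3J_4$ leaves $-2\sigma(\sigma+b)$. ∎

## 3. Proof of Theorem B

If $J=aI$, then $\dot\Omega=0$ and
$$
2H=(2a+b)|\Omega|^2-b\,(|\Omega|^2-|\Omega\gamma|^2).
$$
Take the Lie–Poisson bracket of the Euclidean algebra in the variables $(\Omega,\gamma)$. The last parenthesis is a Casimir on $P$, and $\frac12|\Omega|^2$ generates $X$. This gives the positive statement.

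Now let $J$ be non-scalar, and number the axes so that $J_1\ne J_2$. Suppose that $NX=\{\cdot,H\}$ on $\mathcal P$, where $\mathcal P=P$ or $\mathcal P=P^\mu$ as in the theorem. In the first case put $l=2$. In the second, let $\mu$ have rank $2l-2$, so that $4\le 2l\le n$.

In this section we replace $\Sigma$ by the surface
$$
\Omega=\epsilon E_{12}+\sum_{k=2}^{l}w_kE_{2k-1,2k},\qquad\gamma=(g,0),
$$
with constants $w_k\ne0$ chosen so that $\Sigma\subset\mathcal P$. Extend $\theta$ as $\arg(\gamma_1+i\gamma_2)$. Let $f$ be the Pfaffian of the upper left $2l\times2l$ block of $M$. On $\Sigma$, the function $f$ is a nonzero multiple of $\epsilon$, and $H=\frac12(J_1+J_2+b)\epsilon^2+\mathrm{const}$.

Let $\Gamma$ be the finite group generated by the reflections $e_j\mapsto-e_j$ for $j>2l$ and the half-turns in the planes $(e_{2k-1},e_{2k})$ for $2\le k\le l$. It preserves $\mathcal P,X,H,f$ and $\theta$. Near $\Sigma$, its fixed set in $P^\mu$ is $\Sigma$. In the first case its fixed set in $P$ has coordinates $(\theta,\epsilon,w_2)$.

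**Step 1: we may assume $\{\theta,f\}(p_\theta)\ne0$.**

In the symplectic case $dH=0$ at $p_\theta$. Differentiating $N\,X\theta=\{\theta,H\}$ along $\partial_\epsilon$ gives
$$
N=\pi\big(d\theta,\operatorname{Hess}H(\partial_\epsilon,\cdot)\big),
$$
where $\pi$ is the Poisson tensor. The covectors $\operatorname{Hess}H(\partial_\epsilon,\cdot)$ and $df$ are $\Gamma$-invariant, so they are determined by their restrictions to $T\Sigma$. Both restrictions are nonzero multiples of $d\epsilon$. Hence $\{\theta,f\}\ne0$.

In the case $\mathcal P=P$ we first linearize the bracket in $M$. Let $M_\alpha$ be linear coordinates. We have $\{M_\alpha,H\}=O(|M|^2)$, $\partial H/\partial M=\Omega$ and $\partial H/\partial\gamma=O(|M|^2)$. Hence $\{M_\alpha,M_\beta\}$ vanishes at $M=0$.

Pull the bracket back by $(M,\gamma)\mapsto(sM,\gamma)$ and multiply it by $s$. The result is a Poisson bracket with components
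$$
s^{-1}\{M_\alpha,M_\beta\}(sM,\gamma),\qquad\{\gamma_j,M_\alpha\}(sM,\gamma),\qquad s\{\gamma_j,\gamma_k\}(sM,\gamma),
$$
for which $H$ generates $N(sM,\gamma)X$. These brackets converge with all derivatives, locally uniformly, as $s\to0$.

Passing to the limit, we may assume that $\{\gamma_j,\gamma_k\}=0$ and that $N$ and $\{\gamma_j,M_\alpha\}$ depend only on $\gamma$. At $\gamma=(g,0)$ we have $X\theta=\Omega_{12}$ for every $\Omega$. Therefore $\{\theta,\cdot\}=N\,\partial/\partial M_{12}$ there, and $\{\theta,f\}=NM_{34}\ne0$ at $p_\theta$.

**Step 2: a symmetry that moves the equilibria.**

The manifold $\mathcal P'=\mathcal P\cap P_{2l}$ is the common fixed set of the reflections above. The function $Xf$ vanishes on $\mathcal P'$ and is invariant under these reflections, so $d(Xf)=0$ along $\mathcal P'$.

Consequently $Y=\{\cdot,f\}$ satisfies $[Y,NX]=0$ along $\mathcal P'$. Thus $[Y,X]=cX$ there, for a smooth function $c$. Also $Yf=0$, and $YH=0$ on $\mathcal P'$.

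Average $Y$ over $\Gamma$. The average $\bar Y$ has the same properties, and it is tangent to $\mathcal P'$ and to the fixed set of $\Gamma$. At $p_\theta$ the conditions $\bar Yf=\bar YH=0$ leave only a $\theta$-component:
$$
\bar Y(p_\theta)=\{\theta,f\}\,\partial_\theta\ne0 .
$$

**Step 3: the contradiction.**

The local flow of $\bar Y$ on $\mathcal P'$ carries $X$ to positive multiples of itself and moves $p_\theta$ along the circle. So the spectrum of the linearization at $p_\theta$ is $\lambda(\theta)$ times a fixed finite set, with $\lambda$ continuous and positive.

This spectrum contains $w_2$ times each nonzero number in (4). Indeed, fixing the blocks $w_kE_{2k-1,2k}$ for $k\ge3$ gives an invariant copy of $P_4$. The manifold $\mathcal P'$ contains the level set through $p_\theta$ of the first integral $|M|^2-|M\gamma|^2$ in that copy. This level is regular at $p_\theta$, so restricting to it removes only an eigenvalue $0$.

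Since $iw_2$ is an eigenvalue for every $\theta$, the function $\lambda$ is constant. Then $\nu_1$ and $\nu_2$ are constant, which contradicts Lemma 1. ∎

## 4. An obstruction to integrability near a slow drift

This section is independent of (1). It draws on two known principles: integrability forces convergent normalization (Zung [Z]), and it forces the Galois groups of variational equations to be virtually abelian [MRS, AZ]. The fields $S_\chi$ below are analogues of Ramis's exponential torus. For different criteria near degenerate equilibria, see [Y].

### 4.1 Weights

Let $K$ be the field of meromorphic germs in $(\theta,\epsilon)$ at $(\theta_0,0)$. Let $\Bbbk$ be the algebraically closed field of convergent Puiseux series in $\theta-\theta_0$, and put $\hat K=\Bbbk((\epsilon))\supset K$.

By a *module* we mean a finite-dimensional space $V$ over $K$ or $\hat K$ with an additive operator $\mathcal D$ such that
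$$
\mathcal D(a\,v)=\epsilon\,(\partial_\theta a)\,v+a\,\mathcal Dv ,
$$
and whose matrix $B$ in some basis has entries in $\Bbbk[[\epsilon]]$. Stable subspaces and quotients are again modules: intersect or project the lattice spanned by that basis.

For $\nu\in\Bbbk$, define the space of vectors of *weight* $\nu$ in $\hat V=V\otimes\hat K$ by
$$
\hat V_\nu=\{v:\ (\mathcal D-\nu)^jv\to0\ \ \epsilon\text{-adically as }j\to\infty\}.
$$

**Lemma 2.**

(a) *$\hat V=\bigoplus\hat V_\nu$, where $\nu$ runs over the eigenvalues of $B_0=B|_{\epsilon=0}$. Modulo $\epsilon$, the projectors onto the summands are the spectral projectors of $B_0$.*

(b) *Suppose $B$ is holomorphic at $(\theta_0,0)$ and the number of distinct eigenvalues of $B_0$ is constant near $\theta_0$. Then the projectors have entries in $\mathbb C\{\theta-\theta_0\}[[\epsilon]]$.*

(c) *Every $\mathcal D$-stable subspace of $\hat V$ is the sum of its weight spaces. A multilinear map between modules that obeys the Leibniz rule for $\mathcal D$ adds weights.*

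*Proof.* This is the classical formal splitting [W]. Bring $B_0$ to block diagonal form, with one block for each eigenvalue. Remove the off-diagonal blocks of $B$ order by order, by changes of basis $I+\epsilon^jU_j$. Each step is a Sylvester equation between blocks with different eigenvalues, so it is solvable. Under the hypothesis of (b), every step is holomorphic at $\theta_0$.

On the block of an eigenvalue $\nu$, the operator $\mathcal D-\nu$ is nilpotent modulo $\epsilon$, whereas $\mathcal D-\nu'$ preserves the $\epsilon$-adic order if $\nu'\ne\nu$. So this block is $\hat V_\nu$.

For (c), apply (a) to the subspace, and use
$$
(\mathcal D-\nu-\nu')^j(v\cdot v')=\sum_k\tbinom jk(\mathcal D-\nu)^kv\cdot(\mathcal D-\nu')^{j-k}v'. \qquad∎
$$

Call a module over $K$ *split* if the entries of its weight projectors are algebraic over $K$. By (c), submodules and quotients of a split module are split.

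We use Artin's theorem [A]: a formal power series solution of convergent analytic equations can be approximated to any order by convergent solutions. A nonzero polynomial has finitely many roots, so it follows that
$$
\text{an element of }\mathbb C\{\theta-\theta_0\}[[\epsilon]]\text{ that is algebraic over }K\text{ converges.} \tag{6}
$$

**Lemma 3.** *Let $V$ have a basis, written as a column $z$, with $\mathcal Dz=Bz$. Suppose $B$ is holomorphic on $\Theta\times\mathbb C$ for a domain $\Theta\ni\theta_0$, and the hypothesis of Lemma 2(b) holds. If $V$ is split, then the spectral projectors and eigenvalues of $B_0$ continue holomorphically along every path in $\Theta$.*

*Proof.* The matrix $Q$ of a weight projector satisfies $\epsilon\,\partial_\theta Q=[B,Q]$. By (6) it converges for $\theta$ near $\theta_0$ and $|\epsilon|\le\epsilon_0$.

For $|\epsilon|=\epsilon_0$, this linear differential equation continues $Q$ to the universal cover of $\Theta$. The mean of $Q$ over the circle $|\epsilon|=\epsilon_0$ is holomorphic on that cover. Near $\theta_0$ it equals $Q_0=Q(\theta,0)$. The corresponding eigenvalue is $\operatorname{tr}(B_0Q_0)/\operatorname{tr}Q_0$. ∎

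### 4.2 The criterion

Let $X$ be any holomorphic vector field near $p=(\theta_0,0,0)$, in coordinates $(\theta,\epsilon,z)$, such that $X=\epsilon\,\partial_\theta$ on $\{z=0\}$. Let $\mathfrak h$ be a Lie algebra of holomorphic vector fields that commute with $X$ and annihilate $\theta$. It may be zero.

Put $\zeta=(\zeta_0,z)$ and $R=K[[\zeta]]$, with maximal ideal $\mathfrak m$. We identify a germ $F$ with the Taylor series of $F(\theta,\epsilon+\zeta_0,z)$ in $\zeta$. We treat vector fields in the same way, with $\partial_\epsilon$ replaced by $\partial_{\zeta_0}$. The scalar $\epsilon\in K$ now labels the orbit along which we expand, and all our vector fields annihilate it.

The series $X\theta=\epsilon+O(\zeta)$ is a unit of $R$. Put
$$
\mathcal D=\frac{\epsilon}{X\theta}\,X .
$$
This derivation preserves $\mathfrak m$. It makes $R/\mathfrak m^j$ a module, with the monomials in $\zeta/\epsilon$ as an admissible basis. On $\mathfrak m/\mathfrak m^2$ it is the linearization of $X$. Let $V_j$ be the image in $R/\mathfrak m^j$ of the $\mathcal D$-stable algebra $R^{\mathfrak h}$ of invariants.

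**Proposition 4.** *If $X$ is integrable modulo $\mathfrak h$ near $p$, then every $V_j$ is split.*

*Proof.* **Step 1: a commutative algebra.** Let $\mathcal V$ be the span of $\mathfrak h$ over $\operatorname{Frac}R$. Let $\Xi$ be the wedge product of a basis of $\mathcal V$ chosen from $\mathfrak h$, with $\Xi=1$ if $\mathfrak h=0$. For $2\le k\le r$ put
$$
Y_k=X_k-\frac{X_k\theta}{X\theta}\,X .
$$
These fields annihilate $\theta$ and all the first integrals $F_l$, and they commute with $\mathfrak h$.

Modulo $\mathcal V$, the brackets $[\mathcal D,Y_k]$ and $[Y_k,Y_l]$ are multiples of $X$. They annihilate $\theta$, so they lie in $\mathcal V$. Hence the following multivector fields in the $\zeta$-directions are $\mathcal D$-invariant:
$$
\text{the functions }F_l,\qquad\text{the elements of }\mathfrak h,\qquad\text{the products }Y_k\wedge\Xi. \tag{7}
$$

Let $\mathfrak g$ be the $K$-space of formal fields $Z=\sum Z_k\partial_{\zeta_k}$, with $Z_k\in\mathfrak m$, whose Lie derivatives annihilate the tensors (7). The forms $d_\zeta F_l$ are independent, because $XF_l=0$ and $X\theta\ne0$. Counting dimensions gives
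$$
Z\equiv\sum a_kY_k \pmod{\mathcal V},\qquad a_k\in\operatorname{Frac}R .
$$
Since $[Z,\mathfrak h]=0$ and $[Z,Y_l]\in\mathcal V$, the $a_k$ are annihilated by $\mathfrak h$ and by all the $Y_l$. Thus $[Z,Z']\in\mathcal V$ for $Z,Z'\in\mathfrak g$.

It follows that $\mathfrak g$ acts on $R^{\mathfrak h}$, and so on $V_j$, by commuting $K$-linear operators. Let $\mathcal A\subset\operatorname{End}_KV_j$ be the commutative unital algebra that they generate.

**Step 2: weights give formal symmetries.** Put $\hat R=\hat K[[\zeta]]$, and let $\chi:\Bbbk\to\mathbb C$ be $\mathbb Q$-linear. On each $\hat R/\mathfrak m^j$, let $S_\chi$ multiply vectors of weight $\nu$ by $\chi(\nu)$. By Lemma 2(c) these operators are compatible derivations. They define a formal vector field $S_\chi$ over $\hat K$ that vanishes at $\zeta=0$.

We claim that $S_\chi$ annihilates every $\mathcal D$-invariant meromorphic multivector field $\Phi$ in the $\zeta$-directions. Let $\mathcal T$ be the free $\hat R$-module of formal multivector fields of the same degree. The Lie derivative along $\mathcal D$ makes each $\mathcal T/\mathfrak m^j\mathcal T$ a module. Contraction with differentials of functions adds weights. Hence the Lie derivative $L_{S_\chi}$ acts on weight $\nu$ by $\chi(\nu)$ here too.

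The $\hat R$-submodule
$$
\mathcal G=\{(q,t)\in\hat R\oplus\mathcal T:\ t=q\,\Phi\}
$$
is nonzero and $\mathcal D$-stable. By Lemma 2(c), its image modulo each $\mathfrak m^j$ is $S_\chi$-stable. By Krull's intersection theorem $\mathcal G$ is $\mathfrak m$-adically closed, so it is itself $S_\chi$-stable. Thus $L_{S_\chi}(q\Phi)=(S_\chi q)\Phi$ for some $q\ne0$. This proves the claim.

**Step 3: descent to $K$.** After clearing denominators, $\mathfrak g$ is defined by $K$-linear equations in the Taylor coefficients of $Z$. Each equation involves finitely many coefficients.

By linear duality, the $j$-jets of solutions of such a system are cut out by those finite linear combinations of the equations that involve only the $j$-jet. This description commutes with field extension. By Step 2, $S_\chi$ is a solution over $\hat K$. Its $j$-jet is therefore a $\hat K$-linear combination of $j$-jets of elements of $\mathfrak g$. So $S_\chi$ acts on $\hat V_j$ as an element of $\mathcal A\otimes\hat K$.

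Choose $\chi$ injective on the finitely many weights of $V_j$. The weight projectors are then polynomials in $S_\chi$, so they are idempotents of $\mathcal A\otimes\hat K$. A finite-dimensional commutative algebra has finitely many idempotents. Hence the equation $e^2=e$ in $\mathcal A$ defines a zero-dimensional variety over $K$, and all its points have algebraic coordinates. ∎

## 5. Non-integrability of the ball

Let $J$ be non-scalar. Since $n\ge4$, we can number the axes so that one of the following holds.

| Case | Spectrum of $J$ | Numbering |
|---|---|---|
| I | at least four values | $J_1<J_3<J_2<J_4$ |
| II | three values | $J_1=J_3$, and $J_2<J_4$ are the other two values |
| III | two values, both multiple | $J_1=J_3\ne J_2=J_4$ |
| IV | axisymmetric | $J_1=J_3=J_4\ne J_2$ |

Take $\mathfrak h=0$ or, in Cases I–III, $\mathfrak h=\operatorname{Lie}G_J$. We show that some $V_j$ has a non-split subquotient. By Proposition 4, this proves all the negative assertions of Theorem A.

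The matrix $B$ of (3) is holomorphic on $\Theta\times\mathbb C$, where
$$
\Theta=\{\theta\in\mathbb C:D_3D_4\ne0\}.
$$
We work at $p=p_{\theta_0}$, for any real $\theta_0\notin\frac\pi2\mathbb Z$ at which the number of distinct eigenvalues of $B_0$ is maximal. Such points are dense in the circle.

### 5.1 Restriction to dimension four

In Cases I, II and III, the symmetry algebra $\mathfrak h_4$ of $P_4$ is $0$, $\langle E_{13}\rangle$ and $\langle E_{13},E_{24}\rangle$ respectively. We have $[E_{13},E_{34}]=E_{14}$ and $[E_{24},E_{34}]=-E_{23}$. So $\mathfrak h_4$ acts locally freely at $p$, and no nonzero generator is tangent to $\mathcal S$. Consequently every analytic germ on $\mathcal S$ extends to an $\mathfrak h_4$-invariant germ on $P_4$.

Every $\mathfrak h_4$-invariant germ on $P_4$ extends in turn to a $\operatorname{Lie}G_J$-invariant germ on $P$. To see this, we define an orthonormal frame $F=(f_1,\dots,f_4)$, close to $(e_1,\dots,e_4)$, for $(\Omega,\gamma)$ near $p$.

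- For $k=1,2$, the vector $f_k$ is, up to sign, the normalized projection of $\gamma$ onto the $J_k$-eigenspace.
- The pair $(f_3,f_4)$ maximizes $f_3^T\Omega f_4$ among unit vectors of the $J_3$- and $J_4$-eigenspaces that are orthogonal to $f_1$ and $f_2$.

The maximum is a simple singular value, so $F$ is analytic. The map
$$
(\Omega,\gamma)\mapsto\big(F^T\Omega F,\ F^T\gamma/|F^T\gamma|\big)\in P_4
$$
is locally $G_J$-invariant, and it moves points of $P_4$ only along $\mathfrak h_4$-orbits. Composing with it gives the extension.

In Cases I–III we take the coordinate $\theta$ to be an invariant extension of $\arg(\gamma_1+i\gamma_2)|_{\mathcal S}$. Let $R_4$ be the ring of §4.2 for $P_4$. The image of $V_j$ in $R_4/\mathfrak m^j$ then contains all $\mathfrak h_4$-invariant germs. For $j=2$ it contains every linear form in $\zeta$ that annihilates the orbit directions. In Case IV, where $\mathfrak h=0$, the image is all of $R_4/\mathfrak m^j$.

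### 5.2 Case I

The components of $x$ and $y$ span a subquotient of $V_2$ with matrix $B$. Suppose it is split. By Lemma 3, the eigenvalues of $T$ continue along all paths in $\Theta$. So does the square root of
$$
\delta=\tau^2-4\varpi D_3D_4 ,
$$
which is a monic quartic in $v$.

Our numbering gives $\varpi<0$, so $\delta>0$ at $u=0$ and $u=1$. The map $\theta\mapsto\cos^2\theta$ is onto $\mathbb C$ and is unramified over all other values. Hence every root of $\delta$ of odd multiplicity is a root of $D_3D_4$. Also $D_3\ne D_4$. This leaves two possibilities, with $q$ a monic polynomial.

- If $\delta=q^2$, then $(\tau-q)(\tau+q)=4\varpi D_3D_4$. The leading term of $\tau+q$ is $2v^2$, so $\tau+q=2D_3D_4$ and $\tau-q=2\varpi$. Thus $\tau=D_3D_4+\varpi$.
- If $\delta=D_3D_4\,q^2$, then $D_3D_4$ divides $\tau$. Thus $\tau=D_3D_4$.

Both contradict (5).

### 5.3 Cases II and IV

Here $\det T=0$. The eigenvalues of $B_0$ are $0,0,\pm\nu$, with $\nu^2=-\tau/(D_3D_4)$.

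We claim that $\tau$ vanishes at some $\theta_*\in\Theta$. Otherwise $\tau$ is one of $D_3^2$, $D_3D_4$, $D_4^2$, and (5) gives
$$
2\sigma(\sigma+b)\le|d_3-d_4|=|J_3-J_4|\,(J_1+J_2+\sigma+b).
$$
In Case IV the right side is zero. In Case II it is less than $\sigma(2\sigma+b)$, because $J_1+J_2<\sigma$. This proves the claim.

**Case IV.** Use the module spanned by the components of $x$ and $y$. The matrix $B_0$ has rank two throughout $\Theta$. So near $\theta_0$ we have $B_0=\nu(Q_+-Q_-)$, where $Q_\pm$ are the spectral projectors for $\pm\nu$. If the module were split, Lemma 3 would continue this identity to $\theta_*$ and give $B_0(\theta_*)=0$, a contradiction.

**Case II.** On $\Sigma$, the generator $E_{13}$ has components $x=(0,\epsilon)^T$ and $y=(1,0)^T$. This is a constant solution of (3). The forms
$$
x_1,\qquad x_2-\epsilon y_1,\qquad y_2
$$
annihilate it, so they span a subquotient of $V_2$. Its matrix is holomorphic on $\Theta\times\mathbb C$. At $\epsilon=0$ that matrix is the map $\bar B_0$ induced by $B_0$ on $\mathbb C^4/\ker B_0$, with eigenvalues $0,\pm\nu$.

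If this module were split, the same argument would give $\bar B_0(\theta_*)=0$, and hence $B_0(\theta_*)^2=0$. But $C_3\ne0$ and $C_4$ is invertible on $\Theta$, so $C_3C_4\ne0$, a contradiction.

### 5.4 Case III

Here we use terms of third order. Put $\kappa=b(J_2-J_1)$, and consider the following $\mathfrak h_4$-invariant functions on $P_4$:
$$
\alpha=\Omega_{13},\quad\beta=\Omega_{24},\quad u=\gamma_1^2+\gamma_3^2,\quad
\rho=(\gamma_1e_3-\gamma_3e_1)^T\,\Omega\,(\gamma_2e_4-\gamma_4e_2).
$$
Set $D_k=\kappa u+d_k$. By the symmetry it suffices to compute at points with $\gamma_3=\gamma_4=0$. There $\rho=w\gamma_1\gamma_2$, and (3) gives
$$
D_3\dot\alpha=\kappa\gamma_1\gamma_2(\epsilon\alpha+w\beta),\qquad
D_4\dot\beta=\kappa\gamma_1\gamma_2(\epsilon\beta+w\alpha),\qquad
\dot D_k=-2\kappa\epsilon\gamma_1\gamma_2 .
$$
Hence the invariant function $W=\sqrt{D_3}\,\alpha+\sqrt{D_4}\,\beta$ satisfies, on all of $P_4$,
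$$
\dot W=\frac{\kappa\rho}{\sqrt{D_3D_4}}\,W. \tag{8}
$$

The complexification of $\mathcal S$ contains the invariant submanifold
$$
\Omega=\epsilon E_{12}+E_{34},\qquad\gamma=(\cos\theta,\sin\theta,\psi,-i\psi).
$$
On it we have
$$
\dot\theta=\epsilon,\qquad \dot\psi=i\psi,\qquad u=\cos^2\theta+\psi^2,\qquad \rho=\cos\theta\sin\theta-i\epsilon\psi^2 .
$$
Let $\phi(\theta)$ be the value of $\kappa/\sqrt{D_3D_4}$ at $u=\cos^2\theta$. The coefficient in (8) restricts to $\nu+f\psi^2+O(\psi^4)$, where
$$
\nu=\phi\cos\theta\sin\theta,\qquad f=-\tfrac12\phi'-i\epsilon\phi .
$$

Let $I\subset R_4$ be the ideal generated by $\zeta_0$ and the equations of this submanifold. It is $\mathcal D$-stable, and $R_4/I=K[[\psi]]$.

The series $W$ has order one, so $WR_4\cap\mathfrak m^4=W\mathfrak m^3$. Thus $WR_4/W(I+\mathfrak m^3)$ is a subquotient of $R_4/\mathfrak m^4$, with basis $W,W\psi,W\psi^2$. Since $W$ is invariant and $\psi$ has an invariant extension, it is also a subquotient of $V_4$. It has the submodule
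$$
\mathcal DW=\nu W+f\,W\psi^2,\qquad\mathcal D(W\psi^2)=(\nu+2i)\,W\psi^2 .
$$

The component of $W$ of weight $\nu$ is $W+q\,W\psi^2$, where $\epsilon q'+2iq+f=0$. Writing $q=\sum q_j\epsilon^j$, we find
$$
q_0=-\tfrac i4\phi',\qquad q_1=\tfrac18(\phi''+4\phi),\qquad q_{j+1}=\big(\tfrac i2\big)^jq_1^{(j)} .
$$

If the module were split, $q$ would converge by (6). Then $|q_1^{(j)}(\theta_0)|\le C^{j+1}$ for some $C$, so $q_1$ would be entire. As a solution of $\phi''+4\phi=8q_1$, the function $\phi$ would be entire too. This is impossible, because $\phi^2D_3D_4=\kappa^2\ne0$ and $D_3=\kappa\cos^2\theta+d_3$ has complex zeros.

This completes the proof of the negative assertions of Theorem A. ∎

### 5.5 Proof of Theorem C

The functions $|M|^2$, $\operatorname{Pf}M$ and $|M\gamma|^2$ are independent and $SO(4)$-invariant. The energy is not $SO(4)$-invariant: the points $(M,\gamma)=(E_{jk},e_l)$ with $l\ne j,k$ lie on one orbit, and $2H=1/(J_j+J_k)$ there. So the four listed integrals are independent. It remains to exclude five independent integrals $F_1,\dots,F_5$.

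We are in Case I, with eight variables $\zeta$. The weights of $\mathfrak m/\mathfrak m^2$ are $0,0,\pm i,\pm\nu_1,\pm\nu_2$. For real $\theta$ we have $\det T<0$, so we may take $\nu_1$ real and $\nu_2$ imaginary, both nonzero.

A rational linear relation among $i,\nu_1,\nu_2$ would therefore make $\nu_2$ constant. Both eigenvalues of $T$ would then be holomorphic on $\Theta$, which §5.2 excludes. So $i,\nu_1,\nu_2$ are linearly independent over $\mathbb Q$.

Hence there are weight coordinates $z_0,z_0',z_{\pm1},z_{\pm2},z_{\pm3}$ over $\hat K$, and fields $S_1,S_2,S_3$ of the form $S_\chi$, whose linear parts are $z_k\partial_{z_k}-z_{-k}\partial_{z_{-k}}$. By Step 2 of Proposition 4, these fields annihilate $F_1,\dots,F_5$.

Let $\mathfrak g$ consist of the formal fields over $K$ that vanish at $\zeta=0$ and annihilate $F_1,\dots,F_5$. The common kernel of the $d_\zeta F_j$ has dimension three, so every $Z\in\mathfrak g$ satisfies
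$$
Z\wedge S_1\wedge S_2\wedge S_3=0 .
$$
The same identity holds for the linear parts. So the linear part of $Z$ annihilates $z_0$, $z_0'$ and the three products $z_kz_{-k}$, and is therefore diagonal.

Thus $\mathfrak g$ acts on $\mathfrak m/\mathfrak m^2$ by commuting operators. Step 3 of Proposition 4 now shows that $\mathfrak m/\mathfrak m^2$ is split, contradicting §5.2. ∎

## 6. The integrable cases

**Scalar $J$.** By (2), $\Omega$ is constant. The fields $\gamma'=-\Omega^{2k-1}\gamma$, for $1\le k\le\lfloor n/2\rfloor$, commute. They preserve the entries of $\Omega$ and the functions $|\Omega^k\gamma|^2$, for $1\le k<\lceil n/2\rceil$. Generic independence follows from Vandermonde determinants in the eigenvalues of $\Omega^2$. So $X$ is integrable.

**Axisymmetric $J$.** Pass to the space frame. There the angular momentum $m$ and the vertical unit vector $e$ are constant. The mass tensor is $aI+c\,\ell\ell^T$, with $a>0$ and $a+c>0$, where $\ell$ is the unit vector along the symmetry axis. The quotient $P/G_J$ is the space of triples $(m,e,\ell)$ modulo $O(n)$.

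Define the commuting positive definite matrices
$$
U=I-\frac{b\,ee^T}{2a+b+c},\qquad V=I-\frac{b\,ee^T}{2a+b},
$$
and put
$$
\Lambda=(2a+b)(UV)^{1/2}m\,(UV)^{1/2},\qquad
\tilde\ell=\frac{(VU^{-1})^{1/2}\ell}{|(VU^{-1})^{1/2}\ell|},\qquad
\Delta=(2a+b)(2a+c)-bc\,(e\cdot\ell)^2 .
$$
The function $\Delta$ is positive, since it is affine in $(e\cdot\ell)^2$ and positive at the values $0$ and $1$.

**Proposition 5.** *For every $n$ and all initial data, in the time $t'$ defined by $dt=\Delta\,dt'$,*
$$
\tilde\ell(t')=e^{t'\Lambda}\,\tilde\ell(0).
$$

*Proof.* Let $\omega$ be the spatial angular velocity, so that $\dot\ell=\omega\ell$. Put $y=\omega e$ and $s=e\cdot\ell$. Then $y\cdot\ell=-\dot s$, and
$$
m=2a\,\omega+c(\dot\ell\ell^T-\ell\dot\ell^T)+b(ye^T-ey^T).
$$
Applying this to $\ell$ and to $e$ gives
$$
m\ell=(2a+c)\dot\ell+bs\,y+b\dot s\,e,\qquad me=(2a+b)y+cs\,\dot\ell-c\dot s\,\ell .
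$$
In particular $e\cdot m\ell=(2a+b+c)\dot s$. Eliminating $y$ and using $e^Tme=0$, we obtain
$$
\Delta\,\dot\ell=(2a+b)\,UmV\ell-bc\,s\dot s\,\ell .
$$
Hence $\Delta\,d\tilde\ell/dt$ equals $\Lambda\tilde\ell$ plus a multiple of $\tilde\ell$. That multiple is zero, because $\Lambda$ is skew-symmetric and $|\tilde\ell|=1$. ∎

The map $(m,e,\ell)\mapsto(\Lambda,e,\tilde\ell)$ is an $O(n)$-equivariant analytic diffeomorphism. Take the commuting invariant fields $\tilde\ell'=\Lambda^{2k-1}\tilde\ell$, for $1\le k\le\lfloor n/2\rfloor$. As integrals, take $|\Lambda^k\tilde\ell|^2$ for $1\le k<\lceil n/2\rceil$, together with $n-1$ independent polynomial invariants of $(\Lambda,e)$.

Generically $e$ is a cyclic vector for $\Lambda$, so the pair $(\Lambda,e)$ has finite stabilizer. The fields are therefore independent modulo the orbits. The number of fields plus the number of integrals is $2n-2=\dim P/G_J$.

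Finally, identify $P$ with the set of triples having a fixed $\ell$. Subtracting from each field the generator of the rotation $\ell'\ell^T-\ell\,\ell'^T$ makes it an analytic $G_J$-invariant field on $P$. The first field then agrees with $\Delta X$ modulo the orbits, so we may replace it by $\Delta X$. Thus $X$ is integrable modulo $G_J$, and Theorem A is proved. ∎

The axisymmetric ball is therefore integrable after reduction, in agreement with [GN] for $n=4$. By Case IV, integrability is lost when the rotation about the axis is reconstructed.

## References

[A] M. Artin, On the solutions of analytic equations, *Invent. Math.* 5 (1968), 277–291.

[AZ] M. Ayoul, N. T. Zung, Galoisian obstructions to non-Hamiltonian integrability, *C. R. Math.* 348 (2010), 1323–1326.

[B] O. I. Bogoyavlenskij, Extended integrability and bi-Hamiltonian systems, *Comm. Math. Phys.* 196 (1998), 19–51.

[BM] A. V. Borisov, I. S. Mamaev, Chaplygin's ball rolling problem is Hamiltonian, *Math. Notes* 70 (2001).

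[BMT] P. Balseiro, D. Machado Tereza, Nonholonomic momentum map reduction and a Chaplygin-type foliation, arXiv:2409.05970.

[BS] P. Balseiro, N. Sansonetto, First integrals and symmetries of nonholonomic systems, arXiv:2101.01216.

[BY] P. Balseiro, L. P. Yapu, Conserved quantities and Hamiltonization of nonholonomic systems, arXiv:1904.00235.

[C] S. A. Chaplygin, On a ball's rolling on a horizontal plane (1903); English translation in *Regul. Chaotic Dyn.* 7 (2002), 131–148.

[FK] Yu. N. Fedorov, V. V. Kozlov, Various aspects of n-dimensional rigid body dynamics, *Amer. Math. Soc. Transl.* (2) 168 (1995), 141–171.

[GM] L. C. García-Naranjo, J. Montaldi, Gauge momenta as Casimir functions of nonholonomic systems, *Arch. Ration. Mech. Anal.* 228 (2018), 563–602.

[GN] L. C. García-Naranjo, Integrability of the n-dimensional axially symmetric Chaplygin sphere, arXiv:1906.00261.

[HG] S. Hochgerner, L. García-Naranjo, G-Chaplygin systems with internal symmetries, truncation, and an (almost) symplectic view of Chaplygin's ball, *J. Geom. Mech.* 1 (2009), 35–53.

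[Ho] S. Hochgerner, Chaplygin systems associated to Cartan decompositions of semi-simple Lie algebras, arXiv:0907.0636.

[J] B. Jovanović, Hamiltonization and integrability of the Chaplygin sphere in $\mathbb R^n$, *J. Nonlinear Sci.* 20 (2010), 569–593.

[MRS] J. J. Morales-Ruiz, J.-P. Ramis, C. Simó, Integrability of Hamiltonian systems and differential Galois groups of higher variational equations, *Ann. Sci. École Norm. Sup.* 40 (2007), 845–884.

[W] W. Wasow, *Linear Turning Point Theory*, Springer, 1985.

[Y] K. Yagasaki, Nonintegrability of dynamical systems near degenerate equilibria, arXiv:2205.13262.

[Z] N. T. Zung, Convergence versus integrability in Poincaré–Dulac normal form, *Math. Res. Lett.* 9 (2002), 217–228.
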